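# The holonomy algebras of locally homogeneous Lorentzian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, the holonomy algebras of locally homogeneous Lorentzian manifolds. The proper indecomposable ones are $\mathfrak h\ltimes\mathbb R^n$, where $\mathfrak h$ is the holonomy algebra of a Riemannian symmetric space, and one exception, $\mathfrak{su}(2)\ltimes\mathbb R^4$. All are realized on solvable Lie groups. We also prove the conjecture of Globke and Leistner that an indecomposable locally homogeneous pp-wave of dimension greater than three is a plane wave, and we classify the locally homogeneous Lorentzian manifolds with a parallel spinor.

## 1. Introduction

### Known results

A holonomy algebra is *indecomposable* if it preserves no proper non-zero non-degenerate subspace. Let $\mathfrak g\subsetneq\mathfrak{so}(1,n+1)$, $n\ge1$, be an indecomposable holonomy algebra. It preserves a null line $L$, so it lies in $(\mathbb R\oplus\mathfrak{so}(n))\ltimes\mathbb R^n$. By Bérard-Bergery–Ikemakhen [BI] and Leistner [Le], its projection $\mathfrak h$ to $\mathfrak{so}(n)$ is a Riemannian holonomy algebra, and $\mathfrak g$ has one of four types:

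1. $(\mathbb R\oplus\mathfrak h)\ltimes\mathbb R^n$.
2. $\mathfrak h\ltimes\mathbb R^n$.
3. $\{(\varphi(B),B,w):B\in\mathfrak h,\ w\in\mathbb R^n\}$, where $0\neq\varphi\in\mathfrak h^*$ vanishes on $[\mathfrak h,\mathfrak h]$.
4. $\{(0,B,w+\psi(B)):B\in\mathfrak h,\ w\in\mathbb R^m\}$, where $m<n$, $\mathfrak h\subset\mathfrak{so}(m)$, and $\psi:\mathfrak h\to\mathbb R^{n-m}$ is a linear surjection vanishing on $[\mathfrak h,\mathfrak h]$.

Galaev [Ga] realized all of them by local metrics. We ask which occur for homogeneous metrics. To my knowledge, answers were known only for special classes.

- For symmetric spaces only $\mathfrak g=\mathbb R^n$ occurs (Cahen–Wallach [CW]). This is also the holonomy of the indecomposable homogeneous plane waves, which were classified by Blau–O'Loughlin [BO].
- Greenwood–Leistner [GrL], extending work of Ernst–Galaev [EG] and others, proved that in dimension at least four an Ambrose–Singer connection with indecomposable, non-irreducible holonomy forces a plane wave. Their hypothesis requires large isotropy and concerns a different connection.
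- Globke–Leistner [GL] proved that an indecomposable locally homogeneous pp-wave is a plane wave if its curvature operator has rank greater than one. They conjectured that the rank hypothesis is unnecessary in dimension greater than three.
- There are classifications for three-manifolds with recurrent curvature [GGN], for four-dimensional pp-wave Lie groups [GRV], and for pp-waves on almost abelian groups [EM].

### New results

Call $\mathfrak h\subset\mathfrak{so}(n)$ *of symmetric type* if it is the holonomy algebra of an $n$-dimensional Riemannian symmetric space. A flat factor is allowed, and so is $\mathfrak h=0$. We assume neither completeness nor reductivity.

**Theorem A.** *For an indecomposable subalgebra $\mathfrak g\subsetneq\mathfrak{so}(1,n+1)$, $n\ge1$, the following are equivalent.*

1. *$\mathfrak g$ is the holonomy algebra of a locally homogeneous Lorentzian manifold.*
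2. *$\mathfrak g$ is the holonomy algebra of a left-invariant metric on a solvable Lie group.*
3. *Up to conjugacy, $\mathfrak g=\mathfrak h\ltimes\mathbb R^n$ with $\mathfrak h$ of symmetric type, or $n=4$ and $\mathfrak g=\mathfrak{su}(2)\ltimes\mathbb R^4$.*

Corollary 6.1 adds the decomposable case. Types 1 and 3 are excluded by the next result.

**Theorem B.** *Let $L$ be a parallel null line field on a locally homogeneous Lorentzian manifold $M$. Then either $L$ is locally spanned by a parallel vector field, or $M$ is locally the product of a Lorentzian surface of non-zero constant curvature and a Riemannian manifold.*

A *pp-wave* is a Lorentzian manifold with a parallel null vector field $p$ such that $R(Z,Z')=0$ for all $Z,Z'\perp p$. It is a *plane wave* if also $\nabla_ZR=0$ for all $Z\perp p$. We include flat space.

**Theorem C.** *A locally homogeneous pp-wave is a plane wave, or is locally homothetic to the product of a Euclidean space with*
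$$g_\pm=2\,du\,dv+dx^2\pm e^{2x}du^2 .$$
*In particular, the Globke–Leistner conjecture is true.*

The three-dimensional metrics $g_\pm$ are known [GGN, GL]. Next, for $c\in\mathbb R$ and complex coordinates $z=x+iy$ and $w$, define on $\mathbb R^6$
$$g_c=2\,du\,\bigl(dv+\operatorname{Re}(e^z\,d\bar w)\bigr)+c\,e^{2x}du^2+|dz|^2+|dw|^2 .$$

**Theorem D.** *Up to local homothety, the locally homogeneous metrics with holonomy $\mathfrak{su}(2)\ltimes\mathbb R^4$ are exactly the $g_c$. They are pairwise non-homothetic, and only $g_{1/2}$ is Ricci-flat.*

*A locally homogeneous Lorentzian manifold has a non-zero local parallel spinor if and only if it is locally a plane wave, or locally homothetic to the product of a Euclidean space with $g_\pm$ or some $g_c$.*

### Method

The strategy comes from del Barco, Ferreira and Kath [dBFK], who determined the type III holonomy algebras of left-invariant $\mathrm G_2^*$-structures. On a homogeneous space, covariant derivatives of invariant tensors are given by Nomizu operators, which normalize the holonomy algebra. The second Bianchi identity then becomes an algebraic condition that removes most of the holonomy list, and the survivors are realized on solvable groups. In [dBFK] this is done entry by entry in dimension seven. To treat all dimensions, we compare eigenvalues of the Nomizu operators instead.

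## 2. Preliminaries

Manifolds are connected. We use $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. A skew endomorphism $F$ is identified with the 2-form $\langle F\cdot,\cdot\rangle$.

**Homogeneity.** A locally homogeneous metric is real analytic. Its holonomy algebra is therefore spanned by the values of the $\nabla^kR$ at any one point, and is unchanged on passing to an open subset [KN]. We shrink $M$ to a ball about a point $o$ on which a Lie algebra $\mathfrak k$ of Killing fields spans every tangent space (see [GL, §2]).

*Invariant* always means $\mathfrak k$-invariant. Invariant functions are constant, and the invariant tensor fields of a given type form a finite-dimensional space. An object determined by invariant data up to finitely many choices, such as a sign, is invariant.

For $K\in\mathfrak k$, the Nomizu operator $\nabla K$ normalizes the holonomy algebra. Every invariant tensor field $T$ satisfies
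$$\nabla_KT=(\nabla K)\cdot T. \tag{1}$$

**Curvature.** If $D\subset TM$ is a parallel subbundle, possibly degenerate, the symmetries of $R$ give
$$R(D,D^\perp)=0,\qquad R(D,D)D^\perp=0. \tag{2}$$
For a vector field $Y$ and $B=\nabla Y$,
$$(\nabla_UB)V-(\nabla_VB)U=R(U,V)Y. \tag{3}$$

**Riemannian facts.** We use the following two results.

- **(R1)** (de Rham, Berger; see [Be, Ch. 10].) A Riemannian holonomy algebra splits as $\mathfrak h_1\oplus\dots\oplus\mathfrak h_r$ on $E_0\oplus E_1\oplus\dots\oplus E_r$. Here $\mathfrak h_i$ acts irreducibly on $E_i$ and trivially on the other summands. Each $\mathfrak h_i$ is of symmetric type or is one of
$$\mathfrak{su}(k)\ (k\ge3),\qquad \mathfrak{sp}(k)\ (k\ge1),\qquad \mathfrak g_2,\qquad \mathfrak{spin}(7). \tag{4}$$
An algebraic curvature tensor with values in one of these, or in any $\mathfrak{su}(k)$, is Ricci-flat.
- **(R2)** (Alekseevskii–Kimel'fel'd [AK], Spiro [Sp].) A Ricci-flat locally homogeneous Riemannian manifold is flat.

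**A coordinate formula.** Let
$$g=2\,du\,(dv+\beta_i\,dx^i)+H\,du^2+\textstyle\sum_i(dx^i)^2, \tag{5}$$
with $\beta_i$ and $H$ independent of $v$. Put $p=\partial_v$, $e_i=\partial_i-\beta_i\partial_v$ and $q=\partial_u-\frac12H\partial_v$. Put also $F_{ij}=\partial_i\beta_j-\partial_j\beta_i$ and $G_i=\frac12\partial_iH-\partial_u\beta_i$. The Koszul formula gives
$$\nabla p=0,\qquad\nabla_pe_j=0,\qquad\nabla_{e_i}e_j=-\tfrac12F_{ij}\,p,\qquad\nabla_qe_j=\tfrac12F_{jk}e_k+G_j\,p. \tag{6}$$

## 3. Parallel null lines

Let $L$ be an invariant parallel null line field. The *screen bundle* $S=L^\perp/L$ has a positive definite metric and a metric connection. Define the closed invariant 2-form $\Omega$ by $R(U,V)|_L=\Omega(U,V)\,\mathrm{id}$. By (2) it vanishes on $L^\perp\times L^\perp$.

For a nowhere zero section $\xi$ of $L$, write $\nabla\xi=\theta\otimes\xi$ and $\eta=\xi^\flat$. Then $d\theta=\Omega$ and $d\eta=\theta\wedge\eta$.

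In the next three statements we assume:

$(*)$ $\xi$ is invariant and $\theta(\xi)=0$.

Let $\mathcal V$ be the space of invariant sections $Y$ of $L^\perp$ with $\nabla_\xi Y\in L$.

**Lemma 3.1.** *Under $(*)$, $\nabla_\xi Y=0$ for all $Y\in\mathcal V$.*

*Proof.* Write $\nabla_\xi Y=c(Y)\xi$, with $c(Y)$ constant. For $Y,Z\in\mathcal V$ we have $[\xi,Z]=(c(Z)-\theta(Z))\xi$ and $R(\xi,Z)=0$. Hence
$$\nabla_\xi\nabla_ZY=c(Y)\theta(Z)\xi+(c(Z)-\theta(Z))c(Y)\xi=c(Y)c(Z)\xi .$$
So $\nabla_ZY\in\mathcal V$ and $c(\nabla_ZY)=c(Y)c(Z)$.

The metric defines a positive semidefinite form on $\mathcal V$ with kernel $\mathbb R\xi$, and $c(\xi)=0$. Thus $c=\langle W,\cdot\rangle$ for some $W\in\mathcal V$. Since $|W|$ is constant,
$$|W|^4=c(W)^2=c(\nabla_WW)=\langle W,\nabla_WW\rangle=0 .$$
Therefore $c=0$. ∎

Put $X=\theta^\sharp$, an invariant section of $L^\perp$. Since $\theta$ vanishes on the parallel bundle $L$, we have $\nabla_\xi\theta=\iota_\xi\Omega$. This form vanishes on $L^\perp$, so $X\in\mathcal V$. Lemma 3.1 now gives $\iota_\xi\Omega=0$. Hence $\Omega=\alpha\wedge\eta$ with $\alpha(\xi)=0$, and $\alpha|_{L^\perp}$ is invariant.

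**Lemma 3.2.** *Under $(*)$, $\alpha(Y)=0$ for all $Y\in\mathcal V$.*

*Proof.* Let $N$ be the self-adjoint endomorphism $U\mapsto\eta(U)\xi$. Pair symmetry gives $R(\xi,U)Y=\alpha(Y)NU$. The endomorphism $B=\nabla Y$ kills $L$ by Lemma 3.1, so (3) gives
$$\nabla_\xi B=\alpha(Y)N. \tag{7}$$

The image of $B$ lies in $L^\perp$, so its adjoint also kills $L$. Thus $B_0=\frac12(B+B^*)$ satisfies $\nabla_\xi B_0=\alpha(Y)N$ and $B_0N=NB_0=0$. It induces a diagonalizable endomorphism of $S$ with constant eigenvalues.

Let $\mu$ run over the non-zero ones, and set $C=B_0\prod_\mu(1-B_0/\mu)$. Then $C$ is invariant and self-adjoint, and
$$C\xi=0,\qquad C(L^\perp)\subset L,\qquad\nabla_\xi C=\alpha(Y)N .$$
Consequently $\langle C\cdot,\cdot\rangle=\sigma\otimes\eta+\eta\otimes\sigma$ for a unique 1-form $\sigma$. It is invariant, $\sigma(\xi)=0$, and $\nabla_\xi\sigma=\frac12\alpha(Y)\eta$. So $\sigma^\sharp\in\mathcal V$, and Lemma 3.1 gives $\alpha(Y)=0$. ∎

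**Proposition 3.3.** *Under $(*)$, $\Omega=0$.*

*Proof.* The equation $d\Omega=0$ says
$$d\alpha+\theta\wedge\alpha=0\quad\text{on }L^\perp\times L^\perp. \tag{8}$$
Put $Z=\alpha^\sharp$. Inserting $\xi$ in (8) shows that $\nabla_\xi Z\in L$.

The field $Z$ is invariant modulo $L$, and $B=\nabla X$ kills $L$. Hence $Y=BZ$ is invariant. By (7), $\nabla_\xi Y=0$. Lemma 3.2 therefore gives $\alpha(X)=\alpha(Y)=0$.

Evaluate (8) on $(X,Z)$. We have $(\nabla_X\alpha)(Z)=\frac12X|Z|^2=0$ and $(\nabla_Z\alpha)(X)=-\alpha(Y)=0$. What remains is $|X|^2|Z|^2=0$. If $Z\in L$, then $\Omega=0$. If $X\in L$, then $\theta=k\eta$ with $k$ constant, and $\Omega=k\,\theta\wedge\eta=0$. ∎

**Proof of Theorem B.** If $\Omega=0$, the first alternative holds. Suppose $\Omega\ne0$. Distinct null eigenlines of a skew endomorphism have opposite eigenvalues, so the holonomy algebra preserves at most two null lines. Hence $L$ is invariant.

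For any nowhere zero section $\xi$ of $L$ we have $\iota_\xi\Omega=\lambda\eta$. The function $\lambda$ does not depend on $\xi$, so it is constant.

*Case $\lambda=0$.* Then $\Omega=\alpha\wedge\eta$, where $\alpha$ induces a non-zero section of $S^*$. Normalize $\xi$ by $|\alpha|=1$, which makes $\xi$ invariant. Equation (8) uses only $d\Omega=0$, and it gives $\nabla_\xi\alpha=-\theta(\xi)\alpha$ on $S$. Thus $\theta(\xi)=0$, contradicting Proposition 3.3.

*Case $\lambda\neq0$.* Then $D=\ker\Omega$ is an invariant complement to $L$ in $L^\perp$. Let $q\in D^\perp$ be the null field with $\eta(q)=1$. We have
$$\Omega=\lambda\,q^\flat\wedge\eta,\qquad\nabla q=-\theta\otimes q+s,$$
where $s$ is a $D$-valued 1-form. The equation $d\Omega=0$ says that $\langle s\cdot,\cdot\rangle$ is symmetric on $L^\perp$. Hence $s(\xi)=0$, and $D$ is parallel along $\xi$.

For $Z\in D$ we have $\langle R(\xi,U)q,Z\rangle=\Omega(q,Z)\eta(U)=0$. Computing the $D$-component of $R(\xi,U)q$ from the formula for $\nabla q$ therefore gives
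$$\nabla_\xi s=-\theta(\xi)s,\qquad\text{and so}\qquad\nabla_\xi(s(q))=-2\theta(\xi)s(q).$$
Replacing $\xi$ by $h\xi$ replaces $s$ by $s/h$ and $s(q)$ by $s(q)/h^2$.

If $s|_D\ne0$, normalize $\xi$ so that $s|_D$ has norm one. If $s|_D=0$ but $s(q)\ne0$, normalize by $|s(q)|=1$. In either case $(*)$ holds, contradicting Proposition 3.3.

So $s=0$, and the Lorentzian plane field $D^\perp$ is parallel. The local de Rham–Wu theorem [Wu] splits off a surface whose curvature has absolute value $|\lambda|$. ∎

## 4. Flat leaves and pp-waves

From now on $L$ is invariant and is spanned by a parallel field $p$, with $p^\flat=du$. The flows of $\mathfrak k$ multiply $p$ by constants.

Let $E\subset S$ be an invariant parallel subbundle and $\hat E\subset L^\perp$ its preimage. Then $\hat E^\perp$ is the preimage of $E^\perp$. Let $N_E$ be the local quotient, by the flow of $p$, of the leaf of $\hat E$ through $o$.

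The quotient $N_E$ is a Riemannian manifold. Tensors on $E$ that are parallel along $p$ descend to it, and $\nabla$ induces its Levi-Civita connection. The fields $K\in\mathfrak k$ with $K(o)\in\hat E$ are tangent to the leaf. They project to a transitive algebra $\mathfrak a$ of Killing fields, so $N_E$ is locally homogeneous.

When $N_E$ is flat, we identify it with a Euclidean ball about $0$ and write the elements of $\mathfrak a$ as $K(x)=b+Ax$. Let $\mathfrak l$ be the Lie algebra of the linear parts $A$. Let $V_0$ be their common kernel, and $V_1=V_0^\perp$. Inner products are extended complex bilinearly.

**Lemma 4.1.** *Suppose $N_E$ is flat.*

*(a) Every $\mathfrak a$-invariant tensor field is a finite sum $\sum_\kappa e^{i\langle\kappa,x\rangle}T_\kappa$ with $\kappa\in V_0$ and constant complex tensors $T_\kappa$. Moreover,*
$$A\cdot T_\kappa=i\langle\kappa,b\rangle T_\kappa\qquad\text{for all }b+Ax\in\mathfrak a. \tag{9}$$

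*(b) If $df$ is $\mathfrak a$-invariant, then $f$ is affine and its gradient lies in $V_0$.*

*Proof.* We first show that $\mathfrak a$ contains the translations along $V_1$. This belongs to the classical structure theory of transitive groups of motions (compare [Al]).

Let $W$ be the $\mathfrak l$-module of translations in $\mathfrak a$, and put $V=V_1\cap W^\perp$. The map $t:\mathfrak l\to V$, $t(A)=\mathrm{pr}_Vb$, is well defined and surjective. It satisfies $t([A,A'])=At(A')-A't(A)$.

Let $(A_j)$ be an orthonormal basis of $\mathfrak l$ for $-\operatorname{tr}(AA')$. The Casimir operator $C=\sum A_j^2$ is negative definite on $V$, and the cocycle identity gives $Ct(A)=A\sum_jA_jt(A_j)$. So $t(A)=Aw_0$ for some $w_0\in V$. The image of $t$ is orthogonal to $w_0$. Surjectivity forces $w_0=0$, and then $V=0$. Hence $V_1\subset W$.

Invariant tensor fields are thus constant along $V_1$. Constant fields in $V_0$ commute with $\mathfrak a$. They therefore act on the finite-dimensional space of invariant tensor fields of a given type by commuting operators. These operators are skew, because inner products of invariant fields are constant. Simultaneous diagonalization gives the expansion, each of whose terms is invariant. Invariance at $x=0$ is (9).

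For (b), expand $df$. Closedness gives $T_\kappa\in\mathbb C\kappa$ for $\kappa\ne0$, so $A\cdot T_\kappa=0$. Since $b$ is arbitrary, (9) forces $T_\kappa=0$. Finally, $T_0\in V_0$ by (9). ∎

**Lemma 4.2.** *Suppose that $e^fp$ is invariant and $df|_{L^\perp}\neq0$. Let $\nabla'$ be an invariant metric connection on $S$, and let $s$ be an invariant tensor on $S$. If $s$ is $\nabla'$-parallel along $L^\perp$ and is annihilated by the curvature of $\nabla'$, then $\nabla's=0$.*

*Proof.* Write $\nabla's=du\otimes s'$. The curvature hypothesis says that $s'$ is parallel along $L^\perp$, so $|s'|$ is constant along $L^\perp$. But $e^{-f}s'$ is invariant, so $|s'|$ is a constant multiple of $e^f$. The constant must be zero. ∎

**Proof of Theorem C.** We may assume $R\ne0$. The curvature endomorphisms are null rotations about $L=\mathbb Rp$, and a non-zero one has no other null eigenline. So $L$ is invariant. The bundle $S$ is flat, and $R$ is determined by the symmetric tensor $T$ on $S$ with
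$$\langle R(Z,U)Z',V\rangle=T(Z,Z')\,du(U)\,du(V)\qquad(Z,Z'\in L^\perp).$$
By the second Bianchi identity, $\nabla T$ is totally symmetric on $L^\perp$. In particular $\nabla_pT=0$.

Put $f=\frac12\log|T|$. Then $e^fp$, $df$ and $e^{-2f}T$ are invariant. Let $\ell$ be the class of $\operatorname{grad}f$ in $S$. By Lemma 4.1, $\ell$ is a constant vector in $V_0$ on $N_S$, and
$$T=\sum_\kappa e^{\langle\zeta,x\rangle}T_\kappa,\qquad\zeta=2\ell+i\kappa .$$
Each $\zeta\otimes T_\kappa$ is totally symmetric. So $T_\kappa\in\mathbb C\,\zeta\otimes\zeta$ when $\zeta\neq0$, and then $\mathfrak l$ annihilates $T_\kappa$. By (9), only $\kappa=0$ occurs.

If $\ell=0$, then $T$ is parallel along $L^\perp$, and $M$ is a plane wave.

If $\ell\ne0$, then $T$ is a multiple of $\ell\otimes\ell$, and $\nabla\ell=0$ by Lemma 4.2. Put $E=\mathbb R\ell$. The curvature annihilates the parallel bundle $\hat E^\perp$, which is therefore spanned by parallel fields. So $M$ splits off a Euclidean factor of dimension $n-1$, and we may assume $n=1$.

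Rescale so that $|\ell|=1$, and take $x=f$ as a coordinate. The metric has the form (5), and changing $v$ makes $\beta=0$. By (6), $\nabla dx=\frac12\partial_xH\,du^2$. Both this tensor and $e^xdu$ are invariant, so $H=ke^{2x}+H_0(u)$ with $k$ a non-zero constant. Absorbing $H_0$ into $v$ and translating $x$ gives $g_\pm$. ∎

## 5. Flat summands of the screen

In this section $M$ is indecomposable and $p$ is parallel. The holonomy algebra of $S$ is $\mathfrak h$. The summands $E_i$, $i\geq1$, of (R1) are canonical up to order, so they define invariant parallel subbundles. Let $E$ be one of them, with holonomy algebra $\mathfrak h_E\ne0$, and **assume that $N_E$ is flat**. The algebra $\mathfrak l$ normalizes $\mathfrak h_E$.

By (2) and pair symmetry, the curvature $R^E$ of $E$ satisfies $R^E(\hat E^\perp,\cdot)=0$. By flatness it vanishes on $L^\perp\times L^\perp$. Hence
$$R^E(Z,U)=du(U)\,P(Z)\qquad(Z\in L^\perp),$$
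where $P$ is a nowhere zero section of $E^*\otimes\mathfrak h_E$, extended by zero on $\hat E^\perp$. The Bianchi identities read
$$\sum_{\rm cyclic}\langle P(Z)Z',Z''\rangle=0\ \text{ on }E,\qquad(\nabla_ZP)(Z')=(\nabla_{Z'}P)(Z)\ \text{ on }L^\perp. \tag{10}$$
In particular, $P$ is parallel along $\hat E^\perp$.

Put $f=\log|P|$, $\xi=e^fp$ and $\eta=\xi^\flat$. Then $\xi$, $\theta=df$ and $e^{-f}P$ are invariant, and $(*)$ holds. The field $X=\operatorname{grad}f$ lies in $\hat E$. By Lemma 4.1, its class $\ell\in E$ is constant on $N_E$ and lies in $V_0$.

**Lemma 5.1.** *$P$ is not constant on $N_E$.*

*Proof.* Otherwise invariance gives $\nabla P=du\otimes P'$ on $M$, with $e^{-2f}P'$ invariant. Then $f$, and hence $|P'|$, is constant on $N_E$. The Ricci identity gives $\nabla_ZP'=P(Z)\cdot P$ for $Z\in L^\perp$. So $P'$ descends to an affine function of constant norm on $N_E$, which must be constant. Thus $P(Z)\cdot P=0$, that is,
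$$[P(Z),P(Z')]=P(P(Z)Z').$$

It follows that every $P(Z)$ preserves $W=\ker P\subset E$, and hence $W^\perp$. For $Z\in W^\perp$ we get $P(Z)Z\in W\cap W^\perp=0$. So $\langle P(Z)Z',Z''\rangle$ is totally skew on $W^\perp$, and it vanishes there by (10). By (10) it also vanishes when $Z',Z''\in W$. Hence $P=0$, a contradiction. ∎

**Lemma 5.2.** *If $\ell\ne0$, then $E=S$.*

*Proof.* Put $\mu=|\ell|^2=\theta(X)>0$. In this proof $Z$ denotes a section of $\hat E$ and $Y$ a section of $\hat E^\perp$. By (2) and pair symmetry,
$$\langle R(Z,U)Y,V\rangle=\tau(Z,Y)\,\eta(U)\,\eta(V)$$
for an invariant section $\tau$ of $E^*\otimes(E^\perp)^*$.

*Step 1: if $Z$ is invariant and $\nabla_YZ\in L$ for all $Y$, then $\nabla_YZ=0$.*

Let $\mathcal W$ be the space of these $Z$, and write $\nabla_YZ=c_Z(Y)\xi$. By Lemma 3.1, $c_Z$ is an invariant section of $(E^\perp)^*$. Also $c_\xi=0$.

The endomorphism $\nabla X$ is self-adjoint with image in $\hat E$, so $\nabla_YX=0$. Together with $R(Y,X)=0$, this gives
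$$\nabla_Y\nabla_XZ=\bigl((\nabla_Xc_Z)(Y)+\mu\,c_Z(Y)\bigr)\xi .$$
Thus $\nabla_X$ preserves $\mathcal W$, and $c\circ\nabla_X=(\nabla_X+\mu)\circ c$. Now $\nabla_X$ is skew both on $\mathcal W/\mathbb R\xi$ and on the invariant sections of $(E^\perp)^*$. These are finite-dimensional Euclidean spaces. So $c$ intertwines operators with disjoint spectra, and $c=0$.

*Step 2: $\tau=0$.*

The Hessian of $f$ vanishes on $\hat E\times\hat E$ and on $\hat E^\perp\times TM$. Hence $\nabla df=\sigma\otimes\eta+\eta\otimes\sigma$, where $\sigma^\sharp$ is an invariant section of $\hat E$. Applying (3) to $\nabla X$ gives $\nabla_Y\sigma=\frac12\tau(X,Y)\eta$. By Step 1, $\tau(X,\cdot)=0$.

The second Bianchi identity for $X$, $Z$ and a vector transverse to $L^\perp$ gives
$$(\nabla_X\tau)(Z,Y)+2\theta(X)\tau(Z,Y)=(\nabla_Z\tau)(X,Y)+2\theta(Z)\tau(X,Y).$$
The right side vanishes because $\tau(\ell,\cdot)=0$ and $\nabla_Z\ell=0$. So $\nabla_X\tau=-2\mu\tau$. Since $|\tau|$ is constant, $\tau=0$.

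*Step 3: splitting.*

Let $Q_k$ be the $k$-th covariant derivative of the curvature of the bundle $\hat E^\perp$. It has $k+2$ vector arguments and takes values in $\operatorname{End}\hat E^\perp$. We claim that it vanishes whenever one argument lies in $\hat E$.

For $k=0$ this is Step 2. Assume it up to $k$. Since $\hat E$ is parallel, it then holds for every argument of $Q_{k+1}$ except possibly the first. For $k=0$, the second Bianchi identity handles the first argument. For $k\ge1$ we use
$$Q_{k+1}(Z,U,\dots)-Q_{k+1}(U,Z,\dots)=R(Z,U)\cdot Q_{k-1}=0 .$$
The last equality holds because $R(Z,U)$ kills $\hat E^\perp$ and hence has image in $\hat E$. This proves the claim.

In particular $\nabla_XQ_k=0$. Choose $K\in\mathfrak k$ with $K(o)=X(o)$, and put $\Lambda=(\nabla K)_o$. By (1), $\Lambda\cdot Q_k=0$ and $\Lambda\xi=\mu\xi$. The operator $\Lambda$ preserves $\hat E^\perp_o$, is skew on $S_o$, and acts by $-\mu$ on $T_oM/L^\perp$. So $\hat E^\perp_o=L\oplus D$, where $D$ is $\Lambda$-stable with purely imaginary spectrum.

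On the space
$$\bigl((T_oM/L)^*\bigr)^{\otimes(k+2)}\otimes D^*\otimes L,$$
every eigenvalue of $\Lambda$ has real part at least $\mu$. The component of $Q_k$ in this space is therefore zero. Thus all values of all $\nabla^kR$ preserve the positive definite subspace $D$. Indecomposability gives $D=0$, that is, $E=S$. ∎

We now apply Lemma 4.1 to $e^{-f}P$. On $N_E$,
$$P=\sum_\kappa e^{\langle\zeta,x\rangle}P_\kappa,\qquad\zeta=\ell+i\kappa\in V_0^{\mathbb C},$$
where we keep only non-zero terms. Each term satisfies (10). For $\zeta\ne0$, the second identity gives $P_\kappa=\zeta\otimes F_\kappa$ with $F_\kappa\in\mathfrak h_E^{\mathbb C}$. The first gives $\zeta\wedge F_\kappa=0$, so $F_\kappa=\zeta\wedge a_\kappa$.

If $\kappa\ne0$, then (9) reads $\zeta\wedge Aa_\kappa=i\langle\kappa,b\rangle\,\zeta\wedge a_\kappa$. Taking $\langle\kappa,b\rangle\neq0$ shows that we may choose $a_\kappa\in V_1^{\mathbb C}$. With this choice,
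$$Aa_\kappa=i\langle\kappa,b\rangle a_\kappa\qquad\text{for all }b+Ax\in\mathfrak a. \tag{11}$$

**Lemma 5.3.** *Let $J$ be an orthogonal complex structure on $E$ commuting with $\mathfrak h_E$ and $\mathfrak l$. Then every non-zero $\kappa$ that occurs equals $\pm J\ell$.*

*Proof.* $J$ preserves $V_0$ and $V_1$, and $0=J\cdot F_\kappa=J\zeta\wedge a_\kappa+\zeta\wedge Ja_\kappa$. Reading this in $V_0^{\mathbb C}\otimes V_1^{\mathbb C}$ gives $J\zeta\in\mathbb C\zeta$. So $J\zeta=\pm i\zeta$, and we take real parts. ∎

**Proposition 5.4.** *(a) If $\mathfrak h_E$ has non-zero centre, then $E=S$.*

*(b) If $\mathfrak h_E$ is in the list (4), then $E=S$, $n=4$ and $\mathfrak h=\mathfrak{sp}(1)=\mathfrak{su}(2)$.*

*Proof.* (a) By Schur's lemma the centre is $\mathbb RJ$ for a complex structure $J$. The algebra $\mathfrak l$ acts skew-symmetrically on this line, so it commutes with $J$. If $\ell=0$, Lemma 5.3 makes $P$ constant, contrary to Lemma 5.1. So $\ell\ne0$, and Lemma 5.2 applies.

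(b) For each algebra in (4) there is a 4-form $\Phi$ such that $F_{ab}=\sum_{c,d}\Phi_{abcd}F_{cd}$ for all $F\in\mathfrak h_E$. Up to a constant, it is the square of the Kähler form for $\mathfrak{su}(k)$ and for $\mathfrak{sp}(k)\subset\mathfrak{su}(2k)$. It is the coassociative form for $\mathfrak g_2$ and the Cayley form for $\mathfrak{spin}(7)$.

For $F_\kappa=\zeta\wedge a_\kappa$ this identity gives $\iota_\zeta F_\kappa=0$. Hence $\langle\zeta,\zeta\rangle=0$, that is,
$$|\kappa|=|\ell|,\qquad\kappa\perp\ell. \tag{12}$$
By Lemma 5.1 some $\zeta$ is non-zero. So $\ell\ne0$, every $\kappa$ is non-zero, and $E=S$ by Lemma 5.2.

Let $W_\kappa$ be the span of the real and imaginary parts of $\zeta$ and $a_\kappa$. Then $\dim W_\kappa\le4$ and $W_{-\kappa}=W_\kappa$. We claim that all $W_\kappa$ coincide.

- For $\mathfrak{su}(k)$, $k\ge3$, the centralizer in $\mathfrak{so}(E)$ is $\mathbb RJ$. So $\mathfrak l$ commutes with $J$, and Lemma 5.3 leaves only one pair $\pm\kappa$.
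- For $\mathfrak{sp}(k)$, the quaternions commute with $F_\kappa$ and so preserve its image $\operatorname{span}(\zeta,a_\kappa)$. Thus $W_\kappa$ is the quaternionic line through $\ell$.
- The algebras $\mathfrak g_2$ and $\mathfrak{spin}(7)$ are their own normalizers in $\mathfrak{so}(E)$, so $\mathfrak l\subset\mathfrak h_E\subset\mathfrak{spin}(7)$. Suppose two independent vectors $\kappa,\kappa'$ occur. Then $\mathfrak l$ kills the three independent vectors $\ell,\kappa,\kappa'$. The chain of vector stabilizers $\mathrm{Spin}(7)\supset\mathrm G_2\supset\mathrm{SU}(3)\supset\mathrm{SU}(2)$ shows that $\mathfrak l$ embeds in $\mathfrak{su}(2)$. But (11) gives two linearly independent characters of $\mathfrak l$, and no subalgebra of $\mathfrak{su}(2)$ has two. So all $\kappa$ are proportional, and (12) leaves one pair.

Let $E'\subset S$ be spanned by the images of the endomorphisms $(\nabla^jP)(Z_0,\dots,Z_j)$, for $j\ge0$ and $Z_i\in L^\perp$. It is a non-zero invariant subbundle. On $N_S$ it is a constant subspace of $W_\kappa$. So it has rank at most four and is parallel along $L^\perp$.

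The orthogonal projection onto $E'$ commutes with every $P(Z)$, so it is parallel by Lemma 4.2. Irreducibility gives $E'=S$, and thus $n\le4$. The only such entry of (4) is $\mathfrak{sp}(1)$. ∎

## 6. Proof of Theorem A

The implication $2\Rightarrow1$ is trivial.

### Necessity: $1\Rightarrow3$

By Theorem B, $\mathfrak g$ annihilates $L$, so it has type 2 or 4.

Suppose it has type 4. Choose $i$ with $\psi(\mathfrak h_i)\ne0$, and put $E=E_i$. Then $\mathfrak h_i=\mathbb RJ\oplus[\mathfrak h_i,\mathfrak h_i]$ with $\psi(J)\neq0$.

For $Z,Z'\in\hat E$, the endomorphism $R(Z,Z')$ kills $\hat E^\perp$ by (2). Its rotational part $B$ therefore lies in $\mathfrak h_i$. Its translational part lies in $E$, so $\psi(B)=0$. Hence $B\in[\mathfrak h_i,\mathfrak h_i]\subset\mathfrak{su}(E,J)$. Thus $N_E$ is Ricci-flat, and it is flat by (R2). Proposition 5.4(a) gives $E=S$, contradicting $m<n$.

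So $\mathfrak g=\mathfrak h\ltimes\mathbb R^n$. If $\mathfrak h$ is not of symmetric type, some $\mathfrak h_i$ is in the list (4). Then $N_{E_i}$ is flat by (R1) and (R2), and Proposition 5.4(b) gives $\mathfrak g=\mathfrak{su}(2)\ltimes\mathbb R^4$.

### Realization: $3\Rightarrow2$

**Symmetric type.** By duality, $\mathfrak h$ is the holonomy algebra of $N\times\mathbb R^{n_0}$, where $N=N_1\times\dots\times N_r$ and the $N_i$ are irreducible symmetric spaces of non-compact type. The Iwasawa decomposition makes each $N_i$ a solvable group with a left-invariant metric.

Choose non-zero homomorphisms $\chi_i:N_i\to\mathbb R$, and put $\chi=\sum\chi_i$. On $\mathbb R^2\times N\times\mathbb R^{n_0}$, with points $(u,v,x,y)$, set
$$g=2\,du\,dv+H\,du^2+g_N+|dy|^2,\qquad H=2\chi(x)+|y|^2 .$$
For $t\in\mathbb R$, $s\in N$ and $a\in\mathbb R^{n_0}$, substitution shows that
$$(u,v,x,y)\mapsto\bigl(u,\ v+t-\chi(s)u-e^u\langle a,y\rangle-\tfrac12e^{2u}|a|^2,\ sx,\ y+e^ua\bigr)$$
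is an isometry. These maps form a group $\mathbb R\times N\times\mathbb R^{n_0}$, which acts simply transitively on each level set of $u$. The translations in $u$ normalize it. Together they form a simply transitive solvable group.

The field $\partial_v$ is parallel, and the screen connection is pulled back from $N\times\mathbb R^{n_0}$. So the holonomy algebra lies in $\mathfrak h\ltimes\mathbb R^n$ and projects onto $\mathfrak h$. For $Y,Z$ tangent to $N\times\mathbb R^{n_0}$,
$$R(Z,\partial_u)Y=\tfrac12\operatorname{Hess}H(Z,Y)\,\partial_v .$$
The intersection of the holonomy algebra with $\mathbb R^n$ is thus an $\mathfrak h$-module containing the image of $\operatorname{Hess}H$.

That image contains $\mathbb R^{n_0}$. It also meets each $TN_i$ non-trivially, because $\operatorname{Hess}\chi_i$ is left-invariant and $N_i$ has no non-zero parallel 1-form. The holonomy algebra is therefore $\mathfrak h\ltimes\mathbb R^n$.

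**The exception.** The maps
$$(u,v,x,y,w)\mapsto(e^{-a}u+u_0,\ e^av+v_0,\ x+a,\ y+b,\ e^{ib}w+w_0)$$
preserve $g_c$. They form a simply transitive solvable group, isomorphic to $\mathrm{Sol}\times\widetilde E(2)$.

The metric $g_c$ has the form (5) with $F=\operatorname{Re}(e^zdz\wedge d\bar w)$. This is a primitive $(1,1)$-form, so by (6) the screen connection takes values in $\mathfrak{su}(2)$. From (6),
$$R(e_i,q)e_j=\tfrac12(\partial_iF_{jk})e_k+\bigl(\tfrac12\partial_i\partial_jH-\tfrac14F_{ik}F_{jk}\bigr)p,\qquad R(e_i,e_j)e_k=\tfrac12(\partial_kF_{ij})\,p. \tag{13}$$
The independent forms $\partial_xF$ and $\partial_yF$ generate $\mathfrak{su}(2)$. Some $R(e_i,e_j)$ is a non-zero element of the irreducible module $\mathbb R^4$. So the holonomy algebra is $\mathfrak{su}(2)\ltimes\mathbb R^4$. ∎

**Corollary 6.1.** *The holonomy algebras of locally homogeneous Lorentzian manifolds are exactly the sums $\mathfrak g\oplus\mathfrak h'$ acting on $\mathbb R^{1,k}\oplus\mathbb R^l$, where $\mathfrak h'$ is of symmetric type and $\mathfrak g$ is either $\mathfrak{so}(1,k)$, $k\ge0$, or an algebra in Theorem A(3). All occur on solvable Lie groups.*

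*Proof.* Use the local de Rham–Wu decomposition. Its factors are locally homogeneous, since the tangential part of a Killing field along a factor is Killing. Apply Theorem A to the Lorentzian factor, and (R1) and (R2) to the Riemannian ones.

For the converse, take products. The algebra $\mathfrak{so}(1,k)$ is realized by the left-invariant metric $-dt^2+e^{2t}|dx|^2$ on $\mathbb R\ltimes\mathbb R^k$. ∎

## 7. Proof of Theorem D

Let $M$ be locally homogeneous with holonomy $\mathfrak{su}(2)\ltimes\mathbb R^4$. Section 5 applies with $E=S$. Rescale so that $|\ell|=1$.

**Step 1: coordinates.** By (11), $\dim V_1\ge2$. So by (12), $V_0$ has the orthonormal basis $\ell,\kappa$, and only $\pm\kappa$ occur. The vector $a_\kappa$ is an eigenvector of a non-zero infinitesimal rotation of the plane $V_1$. Thus, on each leaf,
$$2P(\ell)=\operatorname{Re}(b\,e^zdz\wedge d\bar w),\qquad\nabla_Z(P(\ell))=P(Z), \tag{14}$$
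where $b\ne0$, and $z$ and $w$ are orthonormal complex coordinates on $V_0$ and $V_1$.

By (14), the invariant metric connection $\nabla'=\nabla-du\otimes P(\ell)$ on $S$ is flat. The sections $\ell$ and $\kappa$ are invariant and parallel along $L^\perp$. By Lemma 4.2 they are $\nabla'$-parallel.

Complete them to a $\nabla'$-parallel orthonormal frame. The dual 1-forms are closed on each leaf of $L^\perp$. Integrating them gives coordinates in which the metric has the form (5). By (6), $F=2P(\ell)$, and this has the form (14) with $b=b(u)$. Replace $z$ by $z+\log b(u)$ and change $v$ to obtain
$$g=2\,du\,\bigl(dv+\operatorname{Re}(e^zd\bar w)\bigr)+H\,du^2+|dz|^2+|dw|^2. \tag{15}$$

Now $f-x$ is constant, so $dx$ and $e^xdu$ are invariant. Rescale $p$ so that $\eta=e^xdu$. The form $\phi_0=e^{-iy}dw|_{L^\perp}$ has real part $e^{-x}F(\ell,\cdot)$ and imaginary part $e^{-x}F(\kappa,\cdot)$, so it is invariant. Since $\nabla'\phi_0=-i\,dy\otimes\phi_0$, the form $dy$ is invariant too.

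**Step 2: determining $H$.** We use the following observation twice.

*Let $\gamma=z$ or $\gamma=2x$, and let $k$ be a function independent of $v$. If $e^{-\gamma}dk\wedge\eta$ is invariant, then $k=k_1e^\gamma+k_0(u)$ with $k_1$ constant.*

Indeed, $e^{-\gamma}dk$ defines an invariant section of $S^*\otimes\mathbb C$, so $e^{-\gamma}\partial_xk$ is constant. After subtracting a multiple of $e^\gamma$, we may assume $\partial_xk=0$. The Hermitian norm of $dk$ on $S$ is then independent of $x$. It is also a constant multiple of $|e^\gamma|$, so it vanishes.

By (6), $\nabla dx=\sigma\otimes\eta+\eta\otimes\sigma$, where $\sigma$ is invariant and $2\sigma|_{L^\perp}=\operatorname{Re}\phi_0$. So $\phi=2\sigma+2i\nabla_{\operatorname{grad}y}\sigma$ is an invariant extension of $\phi_0$. Write $\phi=e^{-iy}(dw+k\,du)$. The function $k$ is independent of $v$, and
$$d\phi+i\,dy\wedge\phi=e^{-z}dk\wedge\eta .$$
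Hence $k=k_1e^z+k_0(u)$. Subtract $k_1\eta$ from $\phi$ and replace $w$ by $w+\int k_0\,du$. After changing $v$ and $H$, the metric again has the form (15), and now $e^{-iy}dw$ is invariant.

Subtracting the invariant terms from (15) shows that $2\,du\,dv+H\,du^2$ is invariant. Therefore so is $\nu=e^{-x}(dv+\frac12H\,du)$. Since
$$d\nu+dx\wedge\nu=\tfrac12e^{-2x}dH\wedge\eta,$$
the observation gives $H=ce^{2x}+H_0(u)$. Absorbing $H_0$ into $v$ yields $g_c$.

**Step 3: the parameter.** For $g_c$ we have $\sum_i\partial_iF_{ij}=0$ and $\sum_{i,j}F_{ij}^2=4e^{2x}$. So (13) gives
$$\operatorname{Ric}=(1-2c)\,\eta\otimes\eta .$$
A local homothety between $g_c$ and $g_{c'}$ preserves the unit form $d\log|P|=dx$, so it is an isometry. It then preserves $|P|\,du$, and hence $\eta$, up to sign. Thus $c=c'$.

**Step 4: parallel spinors.** Local parallel spinors correspond to spinors annihilated by the holonomy algebra. The spin representation restricts to the orthogonal algebra of a non-degenerate subspace as a sum of spin or half-spin representations.

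The algebra $\mathfrak{so}(1,k)$, $k\ge1$, annihilates no non-zero spinor. Neither does a non-zero algebra of symmetric type, because a Riemannian symmetric space with a parallel spinor is Ricci-flat and hence flat.

By Corollary 6.1, a non-flat locally homogeneous $M$ with a parallel spinor is therefore locally the product of a Euclidean space and a factor with holonomy $\mathbb R^n$ or $\mathfrak{su}(2)\ltimes\mathbb R^4$. In the first case $M$ is locally a pp-wave, and Theorem C applies. In the second, the factor is locally homothetic to some $g_c$. Conversely, both algebras annihilate non-zero spinors [Br, Le]. ∎
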